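# The asymptotic dynamics of a Hamiltonian polymatrix replicator is a global Poisson flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alishah, Duarte and Peixe proved that the piecewise linear maps describing a conservative polymatrix replicator along a finite heteroclinic path are Poisson. Under weaker hypotheses, we show that these maps are sections of one complete Poisson flow, defined almost everywhere, which approximates the replicator with exponentially small error. When the scaling coefficients have one sign, we characterize exactly when this flow extends to a flow of Poisson homeomorphisms that is the uniform limit of the rescaled replicator. As an application, we prove that every two-player zero-sum rock–paper–scissors replicator is chaotic at all large energies, and we find the exact asymptotics of its topological entropy.

## 1. Introduction

### 1.1 Setting

The strategies $1,\dots,n$ are divided into groups $[1],\dots,[p]$, and $\Gamma\subset\mathbb R^n$ is the corresponding product of simplices. The polymatrix replicator with matrix $A$ is
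$$\dot x_i=x_i\Big((Ax)_i-\sum_{j\in[\alpha]}x_j(Ax)_j\Big),\qquad i\in[\alpha].\tag{1}$$

Let $V\subset\mathbb R^n$ consist of the vectors with zero sum in each group. Let $Q$ be the orthogonal projection onto $V$, and put $f(x)=QAx$. The map $u=Q\log x$ identifies $\operatorname{int}\Gamma$ with $V$. Its inverse is $\sigma(u)_i=e^{u_i}/\sum_{j\in[\alpha]}e^{u_j}$, and (1) becomes $\dot u=X(u):=f(\sigma(u))$. We write $\Phi_t$ for this flow. Its behaviour near $\partial\Gamma$ is described by the rescaled flows
$$\phi^\varepsilon_t(z)=\varepsilon\,\Phi_{t/\varepsilon}(z/\varepsilon),\qquad \varepsilon\to0 .$$

Call the replicator **skew** if
$$f(x)-f(x')=B\Lambda(x-x')\qquad(x,x'\in\Gamma),\tag{2}$$
where $B:V\to V$ is skew-symmetric and $\Lambda$ multiplies group $\alpha$ by a real number $\lambda_\alpha$.

The *conservative* replicators of [AD, ADP2] are skew. For them one may take $A=A_0\Lambda$ with $A_0$ skew-symmetric, so $B=QA_0|_V$. They are also required to have all $\lambda_\alpha\ne0$ and a formal equilibrium, that is, a point $q\in\operatorname{aff}\Gamma$ with $f(q)=0$.

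For any $q\in\operatorname{aff}\Gamma$, (2) gives $X=f(q)+B\nabla H$, where
$$H(u)=\sum_\alpha\lambda_\alpha\log\sum_{i\in[\alpha]}e^{u_i}-\langle\Lambda q,u\rangle=-\sum_\alpha\lambda_\alpha\sum_{i\in[\alpha]}q_i\log x_i .$$
Hence $\Phi_t$ and $\phi^\varepsilon_t$ preserve the constant Poisson structure $B$. In the conservative case we take $f(q)=0$. Then $H$ is conserved, and $H=\eta+O(1)$ with
$$\eta(z)=\sum_\alpha\lambda_\alpha\max_{i\in[\alpha]}z_i-\langle\Lambda q,z\rangle .$$

For $z\in V$, let $F(z)$ be the face of $\Gamma$ on which $\langle\cdot,z\rangle$ is maximal. For a face $G$ with direction space $\vec G$, the cone $C_G=\{z:F(z)=G\}$ is relatively open in $\vec G^\perp$. The cones of vertices are *chambers* and those of edges are *walls*. The remaining cones form the *singular set* $Z$, of codimension two. The **skeleton equation** is
$$\dot z\in f(F(z))\quad\text{for a.e. }t,\tag{3}$$
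for Lipschitz curves $z$.

This is the skeleton dynamics of [ADP1, ADP2]. Indeed, the gaps
$$y_i(z)=\max_{j\in[\alpha]}z_j-z_i,\qquad i\in[\alpha],$$
map $V$ homeomorphically onto their dual cone. On the closure of $C_v$ this map is their linear map $E_v$. It sends $f(v)$ to their skeleton vector $\chi^v$, and $B$ to their $B_v=E_vA_0E_v^T$.

### 1.2 Previous results

* For regular replicators, the rescaled Poincaré maps along a finite path $\xi$ of flowing edges converge to a linear map $\pi_\xi$ between walls. The convergence is $C^\infty$ on compact subsets of an open cone [ADP1].
* The main theorem of [ADP2] (Theorem 6.17) concerns non-degenerate conservative replicators. It says that the Dirac structures induced on a wall from its two sides agree, and that each $\pi_\xi$ is Poisson. Like the previous result, it treats only orbit segments that avoid $Z$.
* Time averages of replicator orbits are perturbed solutions of the best-response dynamics [HSV]. This identifies limit curves but does not give a limit flow.
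* Van Strien [vS] proved that (3), in other coordinates, has a unique continuous flow for generic square two-player zero-sum games with an interior equilibrium, and for related bipartite Hamiltonians. See also [OvS].
* For polytopes in $\mathbb R^4$ without Lagrangian 2-faces, analogous well-posedness results are due to Chaidez–Hutchings [CH] and Naugle (see the account in [CL]).
* Sato, Akiyama and Farmer [SAF] found chaos numerically in zero-sum rock–paper–scissors. The boundary dynamics of that system is studied in [O, OT]. Chaos is proved in [ADP1] for specific replicators on $\Delta^5$, and in [vSS] for fictitious play in a family of $3\times3$ games. I know of no proof of chaos for the system of [SAF].

### 1.3 New results

An edge $[v,v']$ is *flowing* if $\langle v'-v,f\rangle$ has no zero on it. A solution of (3) on a compact interval is *regular* if it starts and ends in chambers, and lies in chambers except at finitely many instants, when it crosses the wall of a flowing edge. Let $U_t$ be the set of initial points of regular solutions from time $0$ to time $t$. Let $\phi_t(z)$ be the endpoint of such a solution.

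**Theorem 1.** *For every skew replicator the following hold.*

1. *Each $U_t$ is open and has full measure. The regular solution from $z\in U_t$ is the only solution of (3) from $z$ on its interval. The map $\phi_t:U_t\to U_{-t}$ is a locally affine bijection preserving $B$ and Lebesgue measure, and also $\eta$ in the conservative case. Moreover $\phi_{t+s}=\phi_t\circ\phi_s$ almost everywhere.*
2. *For compact $K\subset U_t$ and $k\ge0$ there are $c,C>0$ such that $\|\phi^\varepsilon_t-\phi_t\|_{C^k(K)}\le Ce^{-c/\varepsilon}$ for small $\varepsilon$.*
3. *The wall of each flowing edge $\gamma$ inherits the same constant Poisson structure $B_\gamma$ from both sides, and every $\pi_\xi$ is Poisson.*

*Conversely, let $A$ be any matrix for which all edges are flowing. Suppose the maps $\phi_t$ preserve a constant Poisson structure $B$ that is injective on $\vec G$ for every edge and every triangular face $G$. Then (2) holds for some $\Lambda$.*

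Part 3 contains the main theorem of [ADP2]. It needs no formal equilibrium, no non-degeneracy, and no condition on the $\lambda_\alpha$. The next theorem extends the Poisson flow across the singular set.

**Theorem 2.** *For a skew replicator whose $\lambda_\alpha$ are all positive, or all negative, the following are equivalent.*

* (a) *$f$ takes only finitely many values on the set of rest points of (1) in $\Gamma$.*
* (b) *Exactly one solution of (3) passes through each point of $V$ at time $0$.*
* (c) *The map $(t,z)\mapsto\phi_t(z)$ extends continuously to $\mathbb R\times V$.*
* (d) *As $\varepsilon\to0$, $\phi^\varepsilon_t(z)$ converges uniformly on $[-T,T]\times V$ for every $T$.*

*In that case $\phi$ is a flow of Poisson homeomorphisms of $V$, meaning homeomorphisms that are uniform limits of Poisson diffeomorphisms.*

*Fix such a $\Lambda$ and a point $q\in\operatorname{aff}\Gamma$ with no zero coordinate. Then (a) holds for $f(x)=B\Lambda(x-q)$ whenever $B$ lies outside a proper algebraic subset.*

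Compared with [vS], Theorem 2 allows any number of groups and interactions within groups. It replaces genericity by a necessary and sufficient condition, and it gives uniform convergence of the replicator itself.

Condition (a) can fail. In the example of [ADP2, §7], the edge $\gamma_2$ consists of rest points and $f$ is not constant on it. So "almost everywhere" cannot be removed from Theorem 1.

The sign hypothesis is also needed. A $2\times2$ coordination game has five rest points, but its skeleton equation $\dot a\in\operatorname{sgn}b$, $\dot b\in\operatorname{sgn}a$ has both solutions $\pm(t,t)$, $t\ge0$.

For the application, take two groups of three strategies, $\Lambda=I$, and $A=\begin{pmatrix}0&M\\-M^T&0\end{pmatrix}$. Assume that every loss is below every tie and every tie is below every win:
$$M_{i,i+1}<M_{jj}<M_{k+1,k}\qquad(i,j,k\in\mathbb Z/3).\tag{4}$$

**Theorem 3.** *Under (4) there is a unique interior equilibrium $q$, and (a) holds. The flow $\phi$ has a hexagonal closed orbit $\mathcal H\subset Z\cap\{\eta=1\}$, constructed in §4.1. Let $T_*$ be its period. The topological entropy $h(E)$ of the replicator flow on $S_E=\{H=E\}$ satisfies*
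$$h(E)\sim\frac6{T_*}\,\frac{\log E}{E}\qquad(E\to\infty).$$
*For the family of [SAF], with loss $-1$, win $1$ and tie $\mu\in(-1,1)$,*
$$h(E)\sim\frac{3+\mu^2}{9}\,\frac{\log E}{E}.$$

This includes the classical game $\mu=0$, where the simulations in [SAF] suggested integrability. The proof also shows that orbits staying at distance at least $\delta E$ from $E\mathcal H$ carry entropy only $O_\delta(1/E)$. Thus the leading term comes from the singular set, which the earlier asymptotic theory excludes.

Throughout, $b=\max_\Gamma|f|$ and $s(r)=1/(1+e^{-r})$.

## 2. Proof of Theorem 1

Write $\xi\wedge\zeta=\xi\zeta^T-\zeta\xi^T$. For skew-symmetric $B$ and any vectors $\ell,m$,
$$(I+m\ell^T)\,B\,(I+m\ell^T)^T=B+B\ell\wedge m .\tag{5}$$

### One wall

Let $\gamma=[v,v']$ be an edge, $\ell=v'-v$ and $m=f(v')-f(v)$. The vector $\ell$ is supported in one group $\alpha$, so $m=\lambda_\alpha B\ell$ and $\langle\ell,m\rangle=0$. Hence $a=\langle\ell,f(x)\rangle$ is constant for $x\in\gamma$.

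On the open set $C_v\cup C_\gamma\cup C_{v'}$, every solution of (3) therefore satisfies $\frac d{dt}\langle\ell,z\rangle=a$. If $a\neq0$, solutions cross the wall instantly. This proves forward and backward uniqueness along regular solutions.

Orient a flowing edge so that $a>0$. A regular solution with one crossing has crossing time $-\langle\ell,z\rangle/a$. For it and all nearby initial points,
$$\phi_t(z)=z+tf(v')+\frac{\langle\ell,z\rangle}{a}\,m .\tag{6}$$
The derivative $I+m\ell^T/a$ has determinant one, and it preserves $B$ by (5). In the conservative case $f(v)=B\nabla\eta$ on $C_v$, so $\eta$ is conserved. Composing such maps proves part 1, once we know that $U_t$ has full measure.

### Full measure

We use a volume argument in the spirit of [Ai]. By time reversal we may take $t>0$. For $z$ in a chamber, put $t_*(z)=\sup\{r\ge0:z\in U_r\}$.

If $t_*<\infty$, the solution has a limit at time $t_*$, and we claim this limit lies in $Z$. From a chamber or a flowing wall the solution would continue regularly. At a wall with $a=0$, the function $\langle\ell,z\rangle$ would be constant, hence zero, just before $t_*$. This contradicts regularity, and the claim follows.

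Fix $R>1$ and $\delta<1/R$, and set
$$S=\{z:|z|\le R,\ 1/R<t_*(z)\le R\},\qquad Z_\delta=\{z:|z|\le R+bR,\ \operatorname{dist}(z,Z)\le b\delta\}.$$
Each orbit from $S$ spends time at least $\delta$ in $Z_\delta$ before $t_*$. Each $\phi_r$ is injective and preserves measure, so Fubini's theorem gives
$$\delta\,|S|\le\int_0^R\big|\{z\in U_r:\phi_r(z)\in Z_\delta\}\big|\,dr\le R\,|Z_\delta|=O(\delta^2).$$
Thus $|S|=0$, and $t_*=\infty$ almost everywhere.

If $t_*(z)=\infty$ but $z\notin U_t$, the orbit lies on a wall at time $t$. Then for some rational $r<t$, the point $\phi_r(z)$ lies in one of the finitely many sets $C_\gamma-(t-r)f(v)$. Such points $z$ form a null set. This completes part 1.

### Exponential accuracy

By compactness and composition, it suffices to work near a regular arc with one crossing. An arc with no crossing is the case $m=0$ of the argument. Here *negligible* means $O(e^{-c/\varepsilon})$ in each fixed $C^k$ norm.

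On a compact neighbourhood of the arc, every strategy not used by $\gamma$ has its gap $y_i$ bounded below. So the field $f(\sigma(z/\varepsilon))$ of $\phi^\varepsilon$ differs negligibly from
$$Y_\varepsilon(z)=f(v)+s(\langle\ell,z\rangle/\varepsilon)\,m .$$
Put $g_\varepsilon(r)=\varepsilon\log(1+e^{r/\varepsilon})$ and $g_0(r)=\max(r,0)$, and define
$$\Theta_\varepsilon(z)=z-g_\varepsilon(\langle\ell,z\rangle)\,m/a .$$
Since $\langle\ell,m\rangle=0$, the inverse of $\Theta_\varepsilon$ is obtained by changing the minus sign to a plus. Direct computation gives $D\Theta_\varepsilon\,Y_\varepsilon=f(v)$. By (6), $\Theta_0\circ\phi_t=\Theta_0+tf(v)$.

The derivatives of $\Theta_\varepsilon^{\pm1}$ grow at most polynomially in $1/\varepsilon$. Hence $\Theta_\varepsilon$ transforms the true field into $f(v)$ plus a negligible field. By Gronwall's inequality, the transformed flow differs negligibly from translation by $tf(v)$. Near both ends of the arc, $\langle\ell,z\rangle$ is bounded away from zero, so there $\Theta_\varepsilon^{\pm1}-\Theta_0^{\pm1}$ is negligible. Part 2 follows.

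### Sections

For $x\in\gamma$, let $P_x=I-f(x)\ell^T/a$ be the projection onto $\ell^\perp$ along $f(x)$. By (5),
$$B_\gamma:=P_xBP_x^T=B+\tfrac1a\,f(x)\wedge B\ell .$$
This does not depend on $x\in\gamma$, because $f(x)$ varies by multiples of $B\ell$. In the conservative case, the choices $x=v$ and $x=v'$ give the Dirac matrices of [ADP2, Lemma 6.16] on the two sides of the wall.

Suppose $\gamma$ enters the vertex $v$ and $\gamma'$ leaves it. Let $P,P'$ be the projections along $f(v)$ onto the hyperplanes of their walls. The transition map is the restriction of $P'$, and $P'P=P'$. Hence $P'B_\gamma P'^T=B_{\gamma'}$. Each $\pi_\xi$ is a composition of such transitions, which proves part 3.

### The converse

For arbitrary $A$, formula (6) holds with $m=QA\ell$ and $a=\langle\ell,f(v)\rangle$. If it preserves $B$, then (5) gives $QA\ell=\lambda_\ell B\ell$ for some number $\lambda_\ell$.

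The edge directions of a triangular face are $\ell_1,\ell_2,\ell_1+\ell_2$, and $B\ell_1,B\ell_2$ are independent. So the three corresponding numbers coincide. Thus $\lambda_\ell$ depends only on the group of $\ell$, which is (2). ∎

## 3. Proof of Theorem 2

Replacing $(B,\Lambda)$ by $(-B,-\Lambda)$ if necessary, assume all $\lambda_\alpha>0$. We use the inner product $(\xi,z)=\langle\Lambda\xi,z\rangle$. It defines the same faces $F(z)$ and the same spaces $\vec G^\perp$. By (2),
$$(x-x',f(x))=(x-x',f(x'))\qquad(x,x'\in\Gamma).\tag{7}$$

A point $x$ in the relative interior of a face $G$ is a rest point exactly when $f(x)\perp\vec G$. For a solution of (3) we write $\dot z=f(x(t))$, with a measurable choice $x(t)\in F(z(t))$.

The first lemma is a version of the observation in [HSV] that allows initial points to escape to infinity.

**Lemma 4.** *Let $\varepsilon_\nu\ge0$ tend to $0$. Let $z^\nu:[-T,T]\to V$ be an orbit of $\phi^{\varepsilon_\nu}$, or a solution of (3) if $\varepsilon_\nu=0$. Put $K=2bT+1$. Suppose that for some $\hat z\in V$ and all $i$,*
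$$\min(y_i(z^\nu(0)),K)\to\min(y_i(\hat z),K).$$
*Then a subsequence of $\hat z+z^\nu-z^\nu(0)$ converges uniformly to a solution of (3).*

*Proof.* Write $\dot z^\nu=f(x^\nu)$, with $x^\nu=\sigma(z^\nu/\varepsilon_\nu)$ or $x^\nu\in F(z^\nu)$. Pass to a weak-$*$ limit $x:[-T,T]\to\Gamma$. The translated curves converge uniformly to $z(t)=\hat z+\int_0^tf(x)$. We must show that $x_i(t)=0$ for almost every $t$ with $y_i(z(t))>0$.

Fix such a $t$. Gaps change by at most $2bT$ between times $0$ and $t$. If $y_i(\hat z)\ge K$, it follows that $\liminf y_i(z^\nu(t))\ge1$.

Otherwise choose $j$ in the same group with $y_j(z(t))=0$. Then $y_j(\hat z)<K$ too, so $z^\nu_j(0)-z^\nu_i(0)\to\hat z_j-\hat z_i$. Hence $\liminf y_i(z^\nu(t))\ge y_i(z(t))>0$.

In both cases $x_i^\nu(t)\to0$, and dominated convergence finishes the proof. ∎

In particular, solutions exist through every point, and uniform limits of solutions are solutions.

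Call a face $G$ *good* if $f$ takes finitely many values on the rest points in $G$.

**Lemma 5.** *If $G=F(z_0)$ is good, there are $t_0>0$ and $w\in V$ such that every solution with $z(0)=z_0$ equals $z_0+tw$ on $[0,t_0]$.*

*Proof.* Consider the Nash equilibria of the game restricted to $G$:
$$\mathcal E=\{x^*\in G:\ (x-x^*,f(x^*))\le0\text{ for all }x\in G\}.$$
This set is nonempty by Kakutani's theorem, and it consists of rest points. By (7), its defining inequalities can be written $(x-x^*,f(x))\le0$, so it is convex. Therefore $f(\mathcal E)$ is finite and convex, hence a single vector $w$.

Since speeds are at most $b$, there is $t_0>0$ such that every solution from $z_0$ has $F(z(t))\subset G$ on $[0,t_0]$. Put $\zeta(t)=z(t)-z_0$. The function $(\cdot,z_0)$ is constant on $G$, so $x(t)$ maximizes $(\cdot,\zeta(t))$ on $G$. Fix $x^*\in\mathcal E$ and put
$$W(t)=\max_{x\in G}\,(x-x^*,\zeta(t))\ge0 .$$
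This is a localized form of the classical Lyapunov function for best-response dynamics; see [HS].

The function $W$ is Lipschitz, and $W(r)\ge(x(t)-x^*,\zeta(r))$ with equality at $r=t$. So, for almost every $t$,
$$\dot W=(x(t)-x^*,f(x(t)))=(x(t)-x^*,f(x^*))\le0 .$$
Since $W(0)=0$, we get $W\equiv0$. Hence also $(x(t)-x^*,f(x^*))=0$ almost everywhere.

Fix $t\in(0,t_0]$ and let $\bar x=\frac1t\int_0^tx$, so that $\zeta(t)=tf(\bar x)$. From $W(t)=0$ we get $(x-x^*,f(\bar x))\le0$ for all $x\in G$. By (7),
$$(\bar x-x^*,f(\bar x))=(\bar x-x^*,f(x^*))=0 .$$
Subtracting shows that $\bar x\in\mathcal E$. Hence $\zeta(t)=tw$. ∎

**(a)⇒(b).** All faces are good, so Lemma 5 gives forward uniqueness. Replacing $f$ by $-f$ preserves (7) and the rest points, and gives backward uniqueness.

**(b)⇒(d).** Let $\phi$ be the flow of (3). Suppose there are $\varepsilon_\nu\to0$, points $z_\nu$ and $\delta>0$ with
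$$\sup_{|t|\le T}|\phi^{\varepsilon_\nu}_t(z_\nu)-\phi_t(z_\nu)|\ge\delta .$$
Along a subsequence, the truncated gaps $\min(y_i(z_\nu),K)$ converge. The limit is nonnegative and has a zero in each group, so it is the gap vector of some $\hat z$. By Lemma 4 and (b), both $\phi_t^{\varepsilon_\nu}(z_\nu)-z_\nu$ and $\phi_t(z_\nu)-z_\nu$ converge uniformly to $\phi_t(\hat z)-\hat z$ along a further subsequence. This is a contradiction.

**(d)⇒(c).** The limit is continuous, and it equals $\phi_t$ on $U_t$ by Theorem 1.

**(c)⇒(a).** Each $U_T\cap U_{-T}$ is dense, so by Lemma 4 all orbits of the continuous extension solve (3). Suppose (a) fails, and let $G$ be a minimal face that is not good. Then $f$ is nonconstant on the polytope
$$\mathcal R=\{x\in G:f(x)\perp\vec G\}.$$
Choose vertices $x',x''$ of $\mathcal R$ with $f(x')\ne f(x'')$. The set $\mathcal R$ is a positive-dimensional section of $G$ by an affine subspace, so its vertices lie in the relative boundary of $G$. Let $G'$ be the face whose relative interior contains $x'$. It is good, by minimality of $G$.

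Take $z_0\in C_G$ and $\zeta\in C_{G'}$. Since $f(x')\perp\vec G$, we have $z_0+tf(x')\in C_G$ on some interval $[0,t_0]$. For all small $\delta>0$, the curve $z_0+\delta\zeta+tf(x')$ therefore stays in $C_{G'}$ on that interval. It solves (3), and by Lemma 5 it is the only solution from its initial point.

Letting $\delta\to0$ gives $\phi_t(z_0)=z_0+tf(x')$ for small $t\geq0$. The same argument gives $\phi_t(z_0)=z_0+tf(x'')$, a contradiction.

This proves the equivalence. By (b), (c) and (d), $\phi$ is then a flow of homeomorphisms that are uniform limits of the Poisson diffeomorphisms $\phi^\varepsilon_t$.

**Genericity.** Put $\omega(\xi,\xi')=\langle\Lambda\xi,B\Lambda\xi'\rangle$. For a proper face $G$ we have $q\notin\operatorname{aff}G$, so exactly one of $\vec G$ and $\operatorname{span}(G-q)$ has even dimension. Require $\omega$ to be nondegenerate on that space, for each $G$. This excludes the zeros of finitely many Pfaffians, each a nonzero polynomial in $B$.

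A rest point $x$ in the relative interior of $G$ satisfies $\omega(\vec G,x-q)=0$. If $\dim G$ is even, there is at most one such point. If $\dim G$ is odd, there is none, since $x-q$ would lie in the kernel of $\omega$ on $\operatorname{span}(G-q)$. Interior rest points have $f=0$. So (a) holds. ∎

**Remark.** Lemma 5 uses only (7), so it holds for any convex polytope, with rest points defined by $f(x)\perp\vec G$. Take $\Gamma$ to be the polar of a polytope $P\subset\mathbb R^{2d}$ with $0\in\operatorname{int}P$, and take $f$ to be the standard complex structure. Then (3) on $\partial P$ is the equation of generalized characteristics. The Pfaffian argument with $q=0$ shows that these are unique for a generic linear image of $P$, in every dimension.

## 4. Proof of Theorem 3

The mechanism is strong twisting around the sides of a hexagon, as in the study of fictitious play in [vSS]. The six faces with centres used below appear, for the family of [SAF], in [O, OT]. Constants in this section do not depend on $E$.

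### 4.1 The hexagon

Number the players modulo 2 and the strategies modulo 3, and put $I_i=\{i,i+1\}$. Both $M$ and $-M^T$ satisfy (4). So the three payoffs against a pure strategy are distinct, and:

**(D)** If one player uses only $I_i$, the opponent's strategy $i+1$ earns strictly more than the opponent's strategy $i$.

For $k\in\mathbb Z/6$, let $G_k$ be the square on which player $k$ uses $I_k$ and player $k+1$ uses $I_{k+1}$. These are the six squares $I_i\times I_j$ with $i\ne j$. On $G_k$ the payoff table of player $k$ has the form $\begin{pmatrix}\text{loss}&\text{win}\\\text{tie}&\text{loss}\end{pmatrix}$. So $G_k$ has exactly one rest point $r_k$ in its relative interior.

By the two facts above, the boundary rest points are the nine vertices and the six points $r_k$. Thus (a) holds. No vertex is a Nash equilibrium. Nor is $r_k$, since by (D) player $k$ gains by switching to $k+2$. Hence there is an interior equilibrium $q$. It is unique, because a line of zeros of $f$ would meet $\partial\Gamma$ in a Nash equilibrium. As $q$ is interior, $\eta(z)\asymp|z|$ and $S_E$ is compact.

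Let $u^k$ be the block of player $k$, and define
$$d_k=u^k_{k+1}-u^k_k,\qquad w_k=(d_k,d_{k+1}),\qquad\tau_k=d_{k+3}.$$
Then $(w_k,\tau_k,\tau_{k+1})$ are linear coordinates on $V$, with
$$\tau_k=u^{k+1}_{k+1}-u^{k+1}_k,\qquad\tau_{k+1}=u^k_{k+2}-u^k_{k+1}.$$
The two strategies not used in $G_k$ have weights at most $e^{-\tau_k}$ and $e^{\tau_{k+1}}$ in $\sigma(u)$. So (D) gives $c,K>0$ such that, along $\Phi$,
$$\dot\tau_k\ge c\ \text{ if }\ \tau_{k+1}\le-K,\qquad\dot\tau_{k+1}\ge c\ \text{ if }\ \tau_k\ge K.\tag{8}$$
Since $d_k+d_{k+2}+d_{k+4}=0$ for all $k$, we also have
$$w_{k+1}=(d_{k+1},-d_k),\qquad\tau_{k+2}=-\tau_k-d_{k+1}\qquad\text{on }\{\tau_{k+1}=0\}.\tag{9}$$

The set $\{z:F(z)\supset G_k\}$ is the quadrant $\{w_k=0,\ \tau_k\ge0\ge\tau_{k+1}\}$. Let $p_k$ be its point with $\tau_k=0$ and $\eta=1$. The vector $f(r_k)$ has $w_k=0$, and it has $\tau_k,\tau_{k+1}>0$ by (D). So $p_k+tf(r_k)$ solves (3) until $\tau_{k+1}$ vanishes, at some time $T_k$. By (9) and conservation of $\eta$, the endpoint is $p_{k+1}$.

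These six segments form $\mathcal H$, and $T_*=\sum_kT_k$. A point of $\{\eta=1\}$ lies on $\mathcal H$ exactly when $F(z)$ contains some $G_k$.

For the family of [SAF], $q$ is uniform. At $p_k$, player $k$ has scores $1,1,-2$ and the other player has scores $0$. So $\tau_{k+1}(p_k)=-3$. Let $\mu_k=\pm\mu$ be the tie payoff of player $k$. At $r_k$ the opponent plays $k+1$ and $k+2$ with weights $2/(3+\mu_k)$ and $(1+\mu_k)/(3+\mu_k)$. This gives $\tau_{k+1}(f(r_k))=(3+\mu^2)/(3+\mu_k)$. Therefore
$$T_*=\sum_k\frac{3(3+\mu_k)}{3+\mu^2}=\frac{54}{3+\mu^2},$$
so the second formula of the theorem follows from the first.

### 4.2 Passage along one side

Parametrize $G_k$ by the weight of $k+1$ for player $k$ and the weight of $k+2$ for player $k+1$. Let $(\rho_k,\rho_k')\in(0,1)^2$ be the parameters of $r_k$. Let $Y_k(u)$ be the value of $f$ at the point with parameters $(s(d_k),s(d_{k+1}))$. Define
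$$H_k(d,d')=\log(1+e^{d})-\rho_kd+\log(1+e^{d'})-\rho_k'd',$$
$$N_k(d,d')=\max(d,0)-\rho_kd+\max(d',0)-\rho_k'd'.$$
Then
$$N_k(w)\asymp|w|,\qquad H_k=N_k+O(1),\qquad\langle w,\nabla H_k(w)\rangle=N_k(w)+O(1).\tag{10}$$

Let $J(d,d')=(-d',d)$. The payoff table gives a constant $\kappa_k>0$ and a linear map $L_k:\mathbb R^2\to V$ such that
$$w_k(Y_k)=\kappa_kJ\nabla H_k(w_k),\qquad Y_k=f(r_k)+L_k\,w_k(Y_k).\tag{11}$$
The second identity holds because $w_k\circ f$ is an affine coordinate system on $G_k$ centred at $r_k$.

On the universal cover of the punctured $w$-plane, define an angle $\theta_k$ by
$$d\theta_k=\frac{\det(w,dw)}{\kappa_kN_k(w)^2}.$$
It is an increasing function of the polar angle, and it grows by a fixed amount in each turn.

Fix a small $\delta_0>0$ and put
$$\Sigma_k=\{u\in S_E:\ \tau_k=0,\ \tau_{k+1}<0,\ |w_k|\le\delta_0E\}.$$
For large $E$, the map $w_k$ is a homeomorphism from $\Sigma_k$ onto a disc. Indeed, with $w_k$ and $\tau_k=0$ fixed, $H$ is convex in $\tau_{k+1}$, is less than $E$ at $\tau_{k+1}=0$, and tends to infinity. From $H=\eta+O(1)$ we get
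$$u=Ep_k+O(|w_k|+1)\quad\text{on }\Sigma_k.\tag{12}$$

**Lemma 6.** *There is $\delta_1>0$ with the following property for large $E$. Let $u\in\Sigma_k$ satisfy $N:=N_k(w_k(u))\le\delta_1E$. Then its orbit first meets $\{\tau_{k+1}=0\}$ transversally, at a time $t_1$ and at a point $P_k(u)\in\Sigma_{k+1}$. This arc, called a leg, has the following properties.*

1. *$N_k(w_k)=N+O(1)$ throughout, and $t_1=T_kE+O(N+1)$.*
2. *If $N$ exceeds a fixed constant, $\theta_k$ increases by $T_kE/N+O(E/N^2+1)$.*
3. *$\|D\Phi_{t_1}(u)\|\le CE$, and the derivative of the flow along any subarc has norm at most $CE^4$.*

*Proof.* Initially $\tau_{k+1}\le-c'E$ by (12). So $\tau_{k+1}\le-K$ for a time at least of order $E$, during which $\dot\tau_k\ge c$. After a bounded time, (8) also gives $\dot\tau_{k+1}\ge c$. When $\tau_{k+1}$ reaches $-K$, the value of $\tau_k$ is of order $E$. Hence $\dot\tau_{k+1}\ge c$ persists until $\tau_{k+1}=0$.

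It follows that $\tau_k(t)\ge ct-C$ and $\tau_{k+1}(t)\le C-c(t_1-t)$ on $[0,t_1]$. The blocks of $D\sigma$ are $\operatorname{diag}(x)-xx^T$. So the bounds on the two unused weights give, along the leg,
$$|X-Y_k|+\|DX-DY_k\|\le Ce(t),\qquad e(t)=e^{-ct}+e^{-c(t_1-t)}.\tag{13}$$

*Part 1.* The field $Y_k$ conserves $H_k(w_k)$, the gradient $\nabla H_k$ is bounded, and $\int_0^{t_1}e=O(1)$. With (10) this proves the first claim. Integrating (11) and (13) gives
$$P_k(u)-u=t_1f(r_k)+O(N+1).$$
Applying $\tau_{k+1}$ and using (12) gives the formula for $t_1$. By (9), $P_k(u)\in\Sigma_{k+1}$ if $\delta_1$ is small.

*Part 2.* By (10), (11) and (13),
$$\dot\theta_k=\frac1N+O\Big(\frac1{N^2}\Big)+O\Big(\frac{e(t)}N\Big).$$
Integrate this and use part 1.

*Part 3.* Let $\psi_t$ be the flow of $Y_k$. We first show that, uniformly on $V$,
$$\|D\psi_t\|\le C(1+|t|),\qquad\|D^2\psi_t\|\le C(1+|t|)^4.\tag{14}$$

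By (11), $\psi_t(u)=u+tf(r_k)+L_k(w(t)-w(0))$, where $w(t)$ is an orbit of the planar field $Y=\kappa_kJ\nabla H_k$. So it suffices to prove the first bound for $Y$. The function $H_k$ is analytic, convex and proper, with a nondegenerate minimum. On a small sublevel set, the flow is analytically conjugate to $\zeta\mapsto e^{it\omega(|\zeta|^2)}\zeta$, by the Birkhoff normal form in one degree of freedom [SM]. This gives the bound there.

Outside that set, $|\nabla H_k|\asymp1$ and $D^2H_k$ is bounded. Write a solution of the variational equation as $\alpha\mathbf n+\beta Y$, with $\mathbf n=\nabla H_k/|\nabla H_k|^2$. Then $\alpha$ is constant and
$$\dot\beta\,Y=\alpha(DY\,\mathbf n-\dot{\mathbf n})=O(|\alpha|).$$
This proves the first bound in (14). The second follows from
$$D^2\psi_t=\int_0^tD\psi_{t-r}\,D^2Y_k(D\psi_r,D\psi_r)\,dr .$$

Now put $W_t=\psi_{-t}\circ\Phi_t$. It is generated by the time-dependent field $\big(D\psi_{-t}\cdot(X-Y_k)\big)\circ\psi_t$. By (13) and (14), the derivative of this field at $W_t(u)$ has norm at most $C(1+t)^5e^{-ct}$ for $0\le t\le t_1/2$. Gronwall's inequality gives $\|DW_t(u)^{\pm1}\|\le C$ for these $t$. In the same way, $\|DW_{-t}(P_ku)^{\pm1}\|\le C$. Since
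$$\Phi_{t_1}=W_{-t_1/2}^{-1}\circ\psi_{t_1}\circ W_{t_1/2},$$
we get $\|D\Phi_{t_1}(u)^{\pm1}\|\le CE$.

Applying $\Phi_t=\psi_t\circ W_t$ from the nearer end of the leg gives $\|D\Phi_t(u)^{\pm1}\|\le CE^2$ on $[0,t_1]$. The bound for subarcs follows. ∎

### 4.3 The lower bound

By (9), the coordinates $w_{k-1}$ and $w_k$ on $\Sigma_k$ differ by a rotation. Regard $N_{k-1}$ and $N_k$ as functions on this one plane.

*They are not proportional.* On the axis $w_k=(d,0)$ they equal $\max(d,0)-\rho'_{k-1}d$ and $\max(d,0)-\rho_kd$. So proportionality would force $\rho'_{k-1}=\rho_k$. One mixture of player $k$ on $I_k$ would then make the opponent indifferent within both $I_{k-1}$ and $I_{k+1}$, hence among all three strategies. This contradicts (D).

Put $n_k=a_kN_k$, with $a_k>0$ chosen so that $\{n_k\le1\}$ has area one. The sets $\{n_{k-1}\le1\}$ and $\{n_k\le1\}$ are distinct convex polygons of equal area. So $n_k/n_{k-1}$ takes values both above and below $1$. Hence there is $\beta>0$ such that, for each $k$, some closed sector $\mathcal S_k$ has $\log(n_k/n_{k-1})\ge3\beta$ on one boundary ray and $\log(n_k/n_{k-1})\le-3\beta$ on the other.

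For a large constant $R$, define
$$\mathcal B_k=\{u\in\Sigma_k:\ w_k\in\mathcal S_k,\ |\log(n_k/R)|\le\beta\}.$$
A path *crosses* $\mathcal B_k$ if it lies in $\mathcal B_k$ and joins the two sides $n_k=Re^{\pm\beta}$. We build a topological horseshoe from such paths, as in [KY].

In the universal cover of the punctured $w_k$-plane, fix a lift of $\mathcal S_k$ and number the lifts of $\mathcal S_{k+1}$ by the integers. For $u\in\mathcal B_k\cap P_k^{-1}(\mathcal B_{k+1})$, let $j(u)$ be the number of the lift in which the leg from $u$ ends. This function is continuous.

Take a path crossing $\mathcal B_k$. By Lemma 6, the two ends of its lifted image under $P_k$ have angles
$$a_kT_k\,e^{\mp\beta}E/R+O(E/R^2+1).$$
Fix $R$ large, and then let $E$ be large. There is a set $\mathcal J_k$ of at least $cE$ integers, independent of the path, such that the image passes across the $j$-th lift of $\mathcal S_{k+1}$ for each $j\in\mathcal J_k$.

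By Lemma 6(1), $|\log(n_k/R)|\le2\beta$ on the image. During each passage, $\log(n_{k+1}/R)$ is therefore at least $\beta$ on one boundary ray and at most $-\beta$ on the other. So for each $j\in\mathcal J_k$ there is a compact subpath on which $j(u)=j$ and whose image crosses $\mathcal B_{k+1}$.

Iterate this and intersect the nested subpaths. Every infinite sequence of symbols from $\mathcal J_0,\mathcal J_1,\dots$ is then realized by an orbit. Let $\mathcal K\subset\mathcal B_0$ be the compact set of points whose successive images all lie in the boxes. The map $P=P_5\circ\dots\circ P_0$ on $\mathcal K$ factors onto a one-sided full shift on at least $(cE)^6$ symbols.

The return time of $P$ is $T_*E+O(1)$. Its suspension maps finite-to-one into the flow, since $\Sigma_0$ is transverse by (8). Abramov's formula [Ab] says that the entropy of a suspended measure is the base entropy divided by the mean return time. With the variational principle, this gives
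$$h(E)\ge\frac{6\log(cE)}{T_*E+O(1)}.\tag{15}$$

### 4.4 The upper bound

We show that, for each $L\ge1$ and all large $E$,
$$\sup_{u\in S_E}\|D\Phi_{LE}(u)\|\le C_L\,E^{6L/T_*+C},\tag{16}$$
with $C$ independent of $L$.

*Arcs that come near the hexagon.* Let $\delta'>0$ be small, depending on $L$. Apply Theorem 2 with $\varepsilon=1/E$, together with the continuity of $\phi$. We obtain $\delta>0$ with the following property for large $E$. If the arc $\Phi_{[0,LE]}(u)$ comes within $\delta E$ of $E\mathcal H$, then $|\Phi_t(u)-Ep_0|\le\delta'E$ for some $t\in[-(T_*+1)E,-E]$.

By (8), the orbit then meets $\Sigma_0$ at a time in $[-(T_*+2)E,0]$, with $|w_0|=O(\delta'E)$. By Lemma 6(1), $|w_k|+1$ grows by at most a bounded factor on each leg. So, for small $\delta'$, Lemma 6 applies to the next $6\lceil(L+T_*+3)/T_*\rceil$ legs, and these cover the time interval $[0,LE]$. The arc consists of some of these legs and at most two partial legs. Lemma 6(3) gives the bound (16) for it.

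*Arcs that stay away.* Let $z\in\{\eta=1\}\setminus\mathcal H$. Then $F(z)$ contains no $G_k$. So either one player is pure on $F(z)$, or $F(z)=I_i\times I_i$ for some $i$. In both cases, if two distinct strategies $i,j$ of one player are used in $F(z)$, then $f_i-f_j$ has no zero on $F(z)$.

Take a small ball $O$ around $z$. For $u\in EO$ and large $E$, strategies not used in $F(z)$ have weight at most $e^{-cE}$. For two used strategies of one player,
$$|\dot u_i-\dot u_j|\ge c,\qquad x_ix_j\le e^{-|u_i-u_j|}.$$
Also $\|DX\|\le C\sum x_ix_j$, summed over pairs of distinct strategies of the same player. Hence $\int\|DX\|\,dt$ is bounded, independently of $E$, over arcs in $EO$ of duration at most $E$.

Finitely many such balls cover $\{\eta=1,\ \operatorname{dist}(\cdot,\mathcal H)\ge\delta/2\}$. An arc of duration $LE$ that stays $\delta E$ away from $E\mathcal H$ splits into $O_\delta(L)$ pieces of this kind. By Gronwall's inequality, its derivative is bounded independently of $E$. This completes the proof of (16).

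The field $X$ is divergence-free and conserves $H$. So it preserves a smooth volume on the three-manifold $S_E$, where it has no zeros. Every ergodic measure therefore has Lyapunov exponents $\chi,0,-\chi$ with $\chi\ge0$. Ruelle's inequality [R] bounds its entropy by the sum of the positive exponents, which is $\chi$. The variational principle and (16) now give
$$\limsup_{E\to\infty}\frac{E\,h(E)}{\log E}\le\frac6{T_*}+\frac CL .$$
Letting $L\to\infty$ and combining with (15) proves Theorem 3. ∎
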